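\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof that interior Grassmann shells are trivariate $P$- and $Q$-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
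\maketitle

\begin{abstract}
Zhu recently proved that the association scheme on an interior shell of the Grassmann scheme is trivariate $P$-polynomial and trivariate $Q$-polynomial. We give a short proof, with the same index set and the same monomial orders, which uses neither spherical functions nor orthogonal polynomials. The relations of a shell are determined by three distances $d_1,d_2,d_3$. The $P$-polynomial property comes from their triangle inequalities. The $Q$-polynomial property comes from the positive semidefinite matrices with entries $q^{-d_s}$: restricting to an abelian group of block triangular matrices inside the shell assigns a degree to each primitive idempotent, and a counting argument shows that the degree is the required labeling. A separate final section recovers the $A_3$ support conditions and the polyhedral Leonard pair.
\end{abstract}

\section{Introduction}

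The $P$- and $Q$-polynomial properties of an association scheme say that multiplication in its Bose--Mesner algebra is governed by a degree. The univariate theory is presented in Bannai--Bannai--Ito--Tanaka \cite{BBIT} and Brouwer--Cohen--Neumaier \cite{BCN}. A bivariate version is due to Bernard--Cramp\'e--Poulain d'Andecy--Vinet--Zaimi \cite{BCPVZ}, and Bannai--Kurihara--Zhao--Zhu \cite{BKZZ25} allowed any number of variables and any monomial order. In examples, the $Q$-polynomial property tends to be the harder one. It has been proved from explicit eigenmatrices for nonbinary Johnson schemes and attenuated spaces \cite{BKZZ24,BCVZZ25,CVZZ}, and by Kurihara \cite{Kurihara} for generalized Johnson schemes.

Zhu \cite[Theorems~4.1 and~5.6]{Zhu} showed that the interior shells of the Grassmann scheme have both properties in three variables. That proof, the only earlier one known to us, treats the intersection numbers by a case analysis of maps between quotient spaces. For the Krein parameters it starts from the irreducible decomposition and the spherical functions found by Dunkl \cite{Dunkl}, and combines recurrence and contiguity relations for $q$-Hahn and $q$-Krawtchouk polynomials.

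Our aim is to derive Zhu's theorem from subadditivity of rank and Fourier expansion on a finite abelian group. We quote two results: the fact that a shell is an association scheme \cite{Dunkl}, which the statement presupposes, and the general criterion of \cite{BKZZ25} in terms of intersection numbers and Krein parameters. The primitive idempotents are never constructed. We attach a degree to each of them and show that every point of the index set occurs as a degree. There are as many idempotents as points, so this labels them, and the conditions on the Krein parameters follow.

Several ingredients are familiar. Reading the $P$-polynomial property as a vector-valued triangle inequality is the viewpoint of Bernard--Cramp\'e--Vinet--Zaimi--Zhang \cite{BCVZZ24}. Delsarte ordered eigenspaces by Gram matrices of incidence vectors \cite{Delsarte76}, and characters of a matrix space by rank \cite{Delsarte78}. The embedding of matrices in a Grassmannian as graphs is classical \cite[Section~9.5]{BCN}; Barak--Kothari--Steurer \cite{BKS} used it to compare expansion in the two settings. Rook placements appear in Watanabe's study \cite{Watanabe} of subspaces relative to a flag, and for minimal rank completions we refer to Woerdeman \cite{Woerdeman}. Our contribution is the degree built from these ingredients, together with the counting argument.

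Sections~\ref{sec:shell} and~\ref{sec:def} describe the scheme and the criterion. The $P$-polynomial property is proved in Section~\ref{sec:P} and the $Q$-polynomial property in Section~\ref{sec:Q}, which completes the main theorem. Section~\ref{sec:Leonard} is a supplement, in which we also reprove Zhu's result on Leonard pairs.

\section{The association scheme on a Grassmann shell}\label{sec:shell}

Let $N=a+b$ with $a\le b$, and let $1\le i\le a-1$. The vertices of the Grassmann scheme $\Gr_q(N,a)$ are the $a$-dimensional subspaces of $\F_q^N$. Fix a vertex $B$. The \emph{interior shell} $X_i$ consists of the vertices $P$ with $\dim(P\cap B)=a-i$.

\subsection{Relations and distances}

On subspaces of a given dimension, $d(Y,Y')=\dim Y-\dim(Y\cap Y')$ is a metric. For $P,P'\in X_i$, put
\[
 d_1=d(P\cap B,P'\cap B),\qquad d_2=d(P+B,P'+B),\qquad d_3=d(P,P'),
\]
and write $(P,P')\in R_\alpha$ when $\alpha=(d_1,\,d_2,\,d_3-d_1-d_2)$. Let
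\[
 \cD_i=\{(x,y,z)\in\N^3\mid x\le a-i,\ y\le b-i,\ x+z\le i,\ y+z\le i\}.
\]
By \cite[Theorem~5.6]{Dunkl}, the relations $R_\alpha$ with $\alpha\in\cD_i$ are the orbitals on $X_i$ of the stabilizer of $B$ in $GL(N,q)$. They therefore form a symmetric association scheme. Its Bose--Mesner algebra $\fA$ has $|\cD_i|$ adjacency matrices $A_\alpha$ and $|\cD_i|$ primitive idempotents.

\begin{remark}
Our $R_\alpha$ is the relation $\widehat R_\alpha$ of \cite{Zhu}, and $\cD_i$ is the set denoted there by both $\cD_i$ and $\cD_i^*$. Indeed, in \cite{Dunkl,Zhu} a point is given by $U=P\cap B$, $W=(P+B)/B$ and a map $W\to B/U$, and $z$ is the rank of the difference of the two induced maps $W\cap W'\to B/(U+U')$. The kernel of this difference is the image of $P\cap P'$ in $\F_q^N/B$. Hence $\dim(P\cap P')=\dim(U\cap U')+\dim(W\cap W')-z$, that is, $z=d_3-d_1-d_2$.
\end{remark}

\subsection{Block triangular matrices}

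Choose coordinates $\F_q^N=\F_q^a\oplus\F_q^b$ in which $B$ is spanned by the first $a-i$ basis vectors of $\F_q^a$ and the first $i$ basis vectors of $\F_q^b$. Let $\cM$ be the additive group of $b\times a$ matrices over $\F_q$ of the form
\[
 T=\begin{pmatrix}T_1&T_3\\0&T_2\end{pmatrix},
\]
where the rows are split as $i+(b-i)$ and the columns as $(a-i)+i$. We call the position of $T_s$ \emph{block $s$}. Let $\Gamma(T)=\{(u,Tu)\mid u\in\F_q^a\}$ be the graph of $T\in\cM$. Then $\Gamma(T)\cap B$ is the graph of $T_1$, so $\Gamma(T)\in X_i$, and $(\Gamma(T)+B)/B$ is the graph of $T_2$. The distance between the graphs of two maps is the rank of their difference. Thus the pair $(\Gamma(T),\Gamma(T'))$ has
\begin{equation}\label{eq:chart}
 d_1=\rk(T_1-T_1'),\qquad d_2=\rk(T_2-T_2'),\qquad d_3=\rk(T-T').
\end{equation}

A \emph{rook matrix of type $\alpha$} is a $0$--$1$ matrix in $\cM$ with at most one $1$ in each row and column, and with $\alpha_s$ ones in block $s$. It exists for every $\alpha=(x,y,z)\in\cD_i$, because placing $z$ ones in block $3$ leaves $i-z$ free rows in block $1$ and $i-z$ free columns in block $2$. By \eqref{eq:chart}, if $T'-T$ is a rook matrix of type $\alpha$, then $(\Gamma(T),\Gamma(T'))\in R_\alpha$.

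\section[Multivariate polynomial association schemes]{Multivariate polynomial association schemes}\label{sec:def}

Let $\le$ be a monomial order on $\N^\ell$, that is, a well-ordering compatible with addition. Let $\cD\subset\N^\ell$ contain the unit vectors $\epsilon_1,\ldots,\epsilon_\ell$ and be closed under decreasing coordinates. The set $\cD_i$ has these properties for $\ell=3$.

\begin{definition}[{\cite[Definitions~2.7 and~2.8]{BKZZ25}}]
A commutative association scheme on $X$ is \emph{$\ell$-variate $P$-polynomial} on $\cD$ with respect to $\le$ if its adjacency matrices admit a labeling $\{A_\alpha\}_{\alpha\in\cD}$ with the following properties, where $\mathbf A^\beta=\prod_sA_{\epsilon_s}^{\beta_s}$. For $\alpha\in\cD$, the matrix $A_\alpha$ is a linear combination of the $\mathbf A^\beta$ with $\beta\in\cD$ and $\beta\le\alpha$, in which $\mathbf A^\alpha$ has a nonzero coefficient; and each $\mathbf A^{\alpha+\epsilon_s}$ is a linear combination of the $\mathbf A^\beta$ with $\beta\in\cD$ and $\beta\le\alpha+\epsilon_s$. The scheme is \emph{$\ell$-variate $Q$-polynomial} if its primitive idempotents admit a labeling $\{E_\alpha\}_{\alpha\in\cD}$ for which the $|X|E_\alpha$ have these properties under the Hadamard product $\circ$.
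\end{definition}

As usual, $A_\alpha A_\beta=\sum_\gamma p_{\alpha,\beta}^\gamma A_\gamma$ and $E_\alpha\circ E_\beta=|X|^{-1}\sum_\gamma q_{\alpha,\beta}^\gamma E_\gamma$.

\begin{lemma}[{\cite[Propositions~2.15 and~2.16]{BKZZ25}}]\label{lem:criterion}
A commutative association scheme with adjacency matrices $\{A_\alpha\}_{\alpha\in\cD}$ is $\ell$-variate $P$-polynomial on $\cD$ with respect to $\le$ if, for all unit vectors $\alpha$ and all $\beta,\gamma\in\cD$,
\[
 p_{\alpha,\beta}^\gamma\ne0\ \Longrightarrow\ \gamma\le\alpha+\beta,
 \qquad\qquad
 \alpha+\beta\in\cD\ \Longrightarrow\ p_{\alpha,\beta}^{\alpha+\beta}\ne0.
\]
The same conditions on the Krein parameters of a labeling $\{E_\alpha\}_{\alpha\in\cD}$ imply that the scheme is $\ell$-variate $Q$-polynomial on $\cD$ with respect to $\le$.
\end{lemma}

We use the two graded lexicographic orders of \cite{Zhu}. With $|\alpha|=\alpha_1+\alpha_2+\alpha_3$, the orders $\le_{123}$ and $\le_{312}$ compare lexicographically the triples
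\begin{equation}\label{eq:orders}
 (|\alpha|,\ \alpha_1,\ \alpha_2)\qquad\text{and}\qquad(|\alpha|,\ \alpha_3,\ \alpha_1+\alpha_3),
\end{equation}
respectively. Note that an entrywise inequality between triples implies the lexicographic one.

\section[The P-polynomial structure]{The $P$-polynomial structure}\label{sec:P}

\begin{theorem}[{Zhu \cite[Theorem~4.1]{Zhu}}]\label{thm:P}
For $1\le i\le a-1$, the scheme on $X_i$ is trivariate $P$-polynomial on $\cD_i$ with respect to $\le_{123}$.
\end{theorem}

\begin{proof}
A pair in $R_\alpha$ has $(d_3,d_1,d_2)=(|\alpha|,\alpha_1,\alpha_2)$. If $p_{\alpha,\beta}^\gamma\ne0$, the triangle inequalities for $d_3,d_1,d_2$ therefore give $\gamma\le_{123}\alpha+\beta$.

If $\alpha+\beta\in\cD_i$, split a rook matrix of type $\alpha+\beta$ as $T+T'$, with $T$ and $T'$ rook matrices of types $\alpha$ and $\beta$. The points $\Gamma(0)$, $\Gamma(T)$, $\Gamma(T+T')$ show that $p_{\alpha,\beta}^{\alpha+\beta}\ne0$. Now apply Lemma~\ref{lem:criterion}.
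\end{proof}

\section[The Q-polynomial structure]{The $Q$-polynomial structure}\label{sec:Q}

In this section, $\N^3$ is ordered by $\le_{312}$. We define a degree first on $\cM$, which indexes its own characters, and then on the positive semidefinite elements of $\fA$. We then exhibit an element of each degree $\alpha\in\cD_i$.

For a $b\times a$ matrix $Y$, let $[Y]\in\cM$ be obtained by replacing its lower left block with zero. For $S\in\cM$, put
\[
 \rho_0(S)=\min\{\rk Y\mid [Y]=S\},\qquad
 \rho_1(S)=\rk\begin{pmatrix}S_1&S_3\end{pmatrix},\qquad
 \rho_3(S)=\rk S_3.
\]
Since $\rho_3\le\rho_1\le\rho_0$, we may define $\deg S=(m,n,r)\in\N^3$ by
\[
 (m+n+r,\ r,\ m+r)=(\rho_0(S),\ \rho_3(S),\ \rho_1(S)).
\]

\begin{lemma}\label{lem:rank}
For $S,S'\in\cM$ we have $\deg(S+S')\le\deg S+\deg S'$. A rook matrix of type $\alpha$ has degree $\alpha$.
\end{lemma}

\begin{proof}
Each of $\rho_0,\rho_3,\rho_1$ is subadditive, so the first claim follows from \eqref{eq:orders}. Let $S$ be a rook matrix of type $(m,n,r)$. Clearly $\rho_3(S)=r$, $\rho_1(S)=m+r$ and $\rho_0(S)\le m+n+r$. If $[Y]=S$, then $m+r$ of the upper rows of $Y$ are distinct unit vectors, and $n$ of the lower rows each contain the only nonzero entry of some column. These $m+n+r$ rows are linearly independent.
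\end{proof}

Fix a nontrivial additive character $\psi$ of $\F_q$. The characters of $\cM$ are $\chi_S(T)=\psi(\sum_{j,k}S_{jk}T_{jk})$ for $S\in\cM$. Let $M\in\fA$. By \eqref{eq:chart}, the entry $M_{\Gamma(T),\Gamma(T')}$ depends only on $T-T'$, so there is a unique expansion
\begin{equation}\label{eq:fourier}
 M_{\Gamma(T),\Gamma(T')}=\sum_{S\in\cM}\widehat M(S)\,\chi_S(T-T').
\end{equation}
Let $\fA^+$ be the set of nonzero positive semidefinite matrices in $\fA$, that is, the nonzero combinations of primitive idempotents with nonnegative coefficients. Such matrices have positive diagonal, so $\widehat M\ne0$ for $M\in\fA^+$, and $\fA^+$ is closed under $\circ$ by Schur's product theorem. For $M\in\fA^+$, define
\[
 \supp M=\{S\in\cM\mid\widehat M(S)\ne0\},\qquad \deg M=\max\{\deg S\mid S\in\supp M\}.
\]

\begin{lemma}\label{lem:support}
For $M,M'\in\fA^+$,
\[
 \supp(M+M')=\supp M\cup\supp M',\qquad \supp(M\circ M')=\supp M+\supp M'.
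\]
Hence $\deg M$ is the largest degree of a primitive idempotent occurring in $M$, and
$\deg(M\circ M')\le\deg M+\deg M'$.
\end{lemma}

\begin{proof}
The numbers $|\cM|\,\widehat M(S)$ are the eigenvalues of the principal submatrix \eqref{eq:fourier} of $M$, so they are nonnegative. Since $\chi_S\chi_{S'}=\chi_{S+S'}$, no cancellation occurs when two such expansions are added or multiplied. The last inequality follows from Lemma~\ref{lem:rank}.
\end{proof}

Let $K_s\in\fA$ be the matrix with entries $q^{-d_s(P,P')}$. For $\alpha\in\N^3$, put
\[
 K^\alpha=K_1^{\circ\alpha_1}\circ K_2^{\circ\alpha_2}\circ K_3^{\circ\alpha_3}.
\]

\begin{lemma}\label{lem:kernel}
We have $K^\alpha\in\fA^+$ and $\deg K^\alpha\le\alpha$, with equality if $\alpha\in\cD_i$.
\end{lemma}

\begin{proof}
For $k$-dimensional subspaces, $q^{k-d(Y,Y')}=|Y\cap Y'|$ is the inner product of the indicator functions of $Y$ and $Y'$. Thus each $K_s$ is a Gram matrix, and $K^\alpha\in\fA^+$.

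For any matrix $Z$ over $\F_q$, averaging first over $c$ and then over $u$ gives
\begin{equation}\label{eq:average}
 \mathbb E_{c,u}\,\psi(c^{\mathsf T}Zu)=\Pr\nolimits_u(Zu=0)=q^{-\rk Z},
\end{equation}
where $c,u$ are uniform column vectors. Take $Z=T_1,T_2,T$, and note that $\psi(c^{\mathsf T}Tu)=\chi_{[cu^{\mathsf T}]}(T)$. By \eqref{eq:chart},
\begin{equation}\label{eq:suppK}
\begin{aligned}
 \supp K_s&=\{S\mid \rk S\le1,\ S\text{ is zero outside block }s\}\qquad(s=1,2),\\
 \supp K_3&=\{S\mid\rho_0(S)\le1\}.
\end{aligned}
\end{equation}
For $s=1,2$, the nonzero elements of $\supp K_s$ have degree $\epsilon_s$. Those of $\supp K_3$ have degree one of $\epsilon_2<\epsilon_1<\epsilon_3$. Hence $\deg K^\alpha\le\alpha$ by Lemma~\ref{lem:support}. Moreover, $\supp K_s$ contains every matrix unit in block $s$. So for $\alpha\in\cD_i$, the sumset $\supp K^\alpha$ contains a rook matrix of type $\alpha$, which has degree $\alpha$.
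\end{proof}

\begin{theorem}[{Zhu \cite[Theorem~5.6]{Zhu}}]\label{thm:Q}
For $1\le i\le a-1$, the scheme on $X_i$ is trivariate $Q$-polynomial on $\cD_i$ with respect to $\le_{312}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:support} and~\ref{lem:kernel}, for each $\alpha\in\cD_i$ some primitive idempotent $E_\alpha$ of degree $\alpha$ occurs in $K^\alpha$. These $|\cD_i|$ idempotents are distinct, so they are all the primitive idempotents. It follows that $K^\alpha$ involves only the $E_{\alpha'}$ with $\alpha'\le\alpha$. Lemma~\ref{lem:support} also gives
\begin{equation}\label{eq:krein}
 q_{\alpha,\beta}^\gamma\ne0\quad\Longrightarrow\quad\gamma\le\deg(E_\alpha\circ E_\beta)\le\alpha+\beta.
\end{equation}
Suppose that $\alpha+\beta\in\cD_i$. Since $E_{\alpha+\beta}$ occurs in $K^{\alpha+\beta}=K^\alpha\circ K^\beta$, it occurs in some $E_{\alpha'}\circ E_{\beta'}$ with $\alpha'\le\alpha$ and $\beta'\le\beta$. By \eqref{eq:krein}, $\alpha+\beta\le\alpha'+\beta'$, which forces $\alpha'=\alpha$ and $\beta'=\beta$. Thus $q_{\alpha,\beta}^{\alpha+\beta}\ne0$, and Lemma~\ref{lem:criterion} applies.
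\end{proof}

\begin{remark}
Although the theorem does not require it, our labeling agrees with Dunkl's, which is the one used in \cite{Zhu}. His spherical function with label $\alpha=(m,n,r)$ is the product of a polynomial of degree $m$ in $q^{-d_1}$, a polynomial of degree $n$ in $q^{-d_2}$, and a $q$-Krawtchouk factor. By its three-term recurrence, the last factor has total degree at most $r$ in $q^{-d_1},q^{-d_2},q^{-d_3}$. The corresponding idempotent is thus a linear combination of the $K^\beta$ with $\beta\le\alpha$, and has degree at most $\alpha$. A permutation of $\cD_i$ which increases no element is the identity.
\end{remark}

\section[The polyhedral Leonard pair]{The polyhedral $A_3$-Leonard pair}\label{sec:Leonard}

Zhu's application to Leonard pairs needs finer information on the supports \cite[Lemmas~4.2 and~5.5]{Zhu}. We show that this, too, can be obtained without orthogonal polynomials. Let
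\[
 \Phi=\pm\{\epsilon_1,\ \epsilon_2,\ \epsilon_3,\ \epsilon_1-\epsilon_3,\ \epsilon_2-\epsilon_3,\ \epsilon_1+\epsilon_2-\epsilon_3\},
\]
a linear image of the root system $A_3$, and write $\Delta=\beta-\alpha$. As the scheme is symmetric, the conditions $p_{\epsilon_s,\alpha}^\beta\ne0$ and $q_{\epsilon_s,\alpha}^\beta\ne0$ are each symmetric in $\alpha$ and $\beta$.

\begin{lemma}\label{lem:Psharp}
If $p_{\epsilon_s,\alpha}^\beta\ne0$, then $\Delta\in\{0,\pm\epsilon_3,\pm\epsilon_s,\pm(\epsilon_s-\epsilon_3)\}$.
\end{lemma}

\begin{proof}
The three triangle inequalities allow only these values and $\pm(\epsilon_s-2\epsilon_3)$ for $s=1,2$. By symmetry it suffices to exclude $\Delta=\epsilon_s-2\epsilon_3$. Take $(P,P')\in R_\alpha$, $(P,P_1)\in R_{\epsilon_s}$ and $(P_1,P')\in R_\beta$. Then $d(P,P_1)=1$ and $d(P_1,P')=d(P,P')-1$. Since $P\cap P_1\cap P'$ has codimension at most one in $P_1\cap P'$, it equals $P\cap P'$. Thus $P\cap P'\subseteq P_1$, and dually $P_1\subseteq P+P'$. These inclusions give $\beta_1\le\alpha_1$ and $\beta_2\le\alpha_2$, contradicting $\Delta_s=1$.
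\end{proof}

\begin{lemma}\label{lem:Qsharp}
If $q_{\epsilon_s,\alpha}^\beta\ne0$, then $\Delta\in\{0,\pm\epsilon_s\}$ for $s=1,2$, and $\Delta\in\{0\}\cup\Phi$ for $s=3$.
\end{lemma}

\begin{proof}
\textbf{Step 1: rank inequalities.}
Let $\rho_2(S)$ be the rank of the last $i$ columns of $S$. We have the minimal rank formula $\rho_0=\rho_1+\rho_2-\rho_3$ (cf.\ \cite{Woerdeman}). Indeed, it holds for rook matrices; the map $S\mapsto[gSh]$ preserves all four ranks when $g,h$ are invertible and lower triangular; and Gaussian elimination provides such $g,h$ for which $[gSh]$ is a rook matrix. Hence $\rho_j(S)=\ell_j(\deg S)$, where the linear forms $\ell_0,\ell_1,\ell_2,\ell_3$ send $(m,n,r)$ to $m+n+r$, $m+r$, $n+r$, $r$. Since $\supp E_\alpha\subseteq\supp K^\alpha$, subadditivity and \eqref{eq:suppK} give
\begin{equation}\label{eq:bound}
 \rho_j(S)\le\ell_j(\alpha)\qquad(S\in\supp E_\alpha,\ 0\le j\le3).
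\end{equation}
By Lemma~\ref{lem:support}, there are $S\in\supp E_\alpha$ and $S'\in\supp E_{\epsilon_s}$ with $\deg(S+S')=\beta$. So \eqref{eq:bound} and symmetry yield $|\ell_j(\Delta)|\le\ell_j(\epsilon_s)$ for all $j$. This settles $s=1,2$. For $s=3$ it remains, up to sign, to exclude $(2,0,-1)$, $(0,2,-1)$ and $(1,-1,0)$.

\smallskip\noindent\textbf{Step 2: the case $\Delta_3=-1$.}
There are $q^{i^2}$ points with the same intersection and sum with $B$ as $\Gamma(T)$, and all arise by varying $T_3$. Thus the $R_{\epsilon_3}$-neighbors of $\Gamma(T)$ are obtained by adding a rank-one matrix to $T_3$. By \eqref{eq:average}, passing from $M$ to $A_{\epsilon_3}M$ therefore multiplies the function $\widehat M$ by $(q^{2i-\rho_3}-2q^i+1)/(q-1)$. As $A_{\epsilon_3}E_\alpha$ is a multiple of $E_\alpha$, the rank $\rho_3$ is constant on $\supp E_\alpha$, with value $\alpha_3$.

For $S,S'$ as in Step~1, we now have $\rk(S_3+S_3')=\rk S_3-1$ and $\rho_1(S')\le1$. The inclusion of column spaces $\col S_3\subseteq\col(S_3+S_3')+\col S_3'$ is then an equality, and $S_3'\ne0$. Hence $\col(S_1'\ S_3')=\col S_3'\subseteq\col S_3$, and
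\[
 \ell_1(\beta)=\rho_1(S+S')\le\rho_1(S)\le\ell_1(\alpha).
\]
This says that $\Delta_1\le1$. Row spaces give $\Delta_2\le1$ in the same way.

\smallskip\noindent\textbf{Step 3: the case $\Delta_3=0$.}
Put $r=\alpha_3$. Let $\Pi$ project $\fA$ onto $\fA_r=\operatorname{span}\{E_\gamma\mid\gamma_3=r\}$ along the other idempotents, and let $L_s$ be Hadamard multiplication by $E_{\epsilon_s}$. By Step~1, $L_1$ and $L_2$ commute with $\Pi$, and hence with $\Pi L_3$. Step~1 and the nonvanishing proved in Theorem~\ref{thm:Q} also show that $E=E_{(0,0,r)}$ generates $\fA_r$ under $L_1,L_2$, and that
\[
 \Pi L_3E\in\operatorname{span}\{E_{(m,n,r)}\mid m+n\le1\}=\operatorname{span}\{E,L_1E,L_2E\}.
\]
So $\Pi L_3$ agrees with some $c_0+c_1L_1+c_2L_2$ on $E$, and therefore on all of $\fA_r$. Thus $\Delta\in\{0,\pm\epsilon_1,\pm\epsilon_2\}$.
\end{proof}

In the terminology of \cite[Definition~6.1]{Zhu}, a \emph{polyhedral $A_3$-Leonard pair} on $\cD_i$ with respect to $\Phi$ consists of two three-dimensional spaces $H,\widetilde H$ of operators, with no common invariant subspace other than zero and the whole space, subject to the following conditions. Each is simultaneously diagonalizable, with one-dimensional common eigenspaces indexed by $\cD_i$. Both decompositions are orthogonal for one nondegenerate symmetric bilinear form. Each of $H,\widetilde H$ maps the other's eigenspace of index $\alpha$ into the sum of those of index $\beta$ with $\beta-\alpha\in\{0\}\cup\Phi$.

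\begin{corollary}[{Zhu \cite[Corollary~6.4]{Zhu}}]
Let $H$ and $\widetilde H$ be spanned by the operators $M\mapsto A_{\epsilon_s}M$ and $M\mapsto E_{\epsilon_s}\circ M$ on $\fA$, respectively. Then $(H,\widetilde H)$ is a polyhedral $A_3$-Leonard pair on $\cD_i$ with respect to $\Phi$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:P} and~\ref{thm:Q}, $H$ generates all ordinary multiplications of $\fA$, and $\widetilde H$ all Hadamard multiplications. Their common eigenspaces are therefore the lines $\C E_\alpha$ and the lines $\C A_\alpha$, and both families are orthogonal for $\tr(MM')$. A nonzero common invariant subspace contains some $E_\alpha$, hence the nonzero scalar matrix $I\circ E_\alpha$, hence all of $\fA$. The remaining condition is given by Lemmas~\ref{lem:Psharp} and~\ref{lem:Qsharp}.
\end{proof}

\section{Concluding remarks}

The proof explains why the two structures have the same index set: on both sides, $\cD_i$ is the set of types of rook matrices in $\cM$. It also accounts for the two monomial orders. As a point of the shell, a matrix is measured by the three ranks in \eqref{eq:chart}, and these lead to $\le_{123}$. As a character, it is measured by $\rho_0,\rho_3,\rho_1$, and these lead to $\le_{312}$. The argument does not compute the values of the nonzero Krein parameters, for which the formulas of \cite[Section~5]{Zhu} remain the reference.

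\end{document}
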